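# Exact scaling laws behind the apparent power-law conductance of disordered wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ensemble-averaged hopping conductance of one-dimensional wires is derived from the full nonlinear Miller–Abrahams network, for wires whose length $L$ greatly exceeds the localization length $a$. Its logarithm is shown to obey a two-parameter scaling law. At low temperature and voltage the data-collapse curve is found in closed form, and it differs from the Luttinger-liquid formula used in fits. The largest voltage exponent is $\beta=0.848\sqrt{L/a}$. Two-sided bounds give a larger temperature exponent, $\alpha=(0.92\pm0.06)\sqrt{L/a}$. The crossover parameter $\gamma$ scales as $\sqrt{a/L}$, which corrects the earlier estimate $a/L$.

---

Variable-range hopping (VRH) normally gives a stretched-exponential dependence of the conductance $G=I/V$ on temperature $T$ and voltage $V$ [1]. Many disordered quasi-one-dimensional conductors [2] instead show

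$$G\simeq G_\Omega\propto T^{\alpha}\ \ (\text{low }V),\qquad G\propto V^{\beta}\ \ (\text{low }T),\tag{1}$$

often with $\alpha>\beta$. The crossover is usually fitted to a formula borrowed from Luttinger-liquid (LL) theory,

$$\frac{G}{G_\Omega}=\frac{\sinh\pi\nu}{\pi\nu}\left|\frac{\Gamma(1+\beta/2+i\nu)}{\Gamma(1+\beta/2)}\right|^2,\qquad \nu=\frac{\gamma V}{2\pi T},\tag{2}$$

although that theory requires $\alpha=\beta$ and $\gamma=1$. (We set $e=k_B=1$.)

Rodin and Fogler [3] found by simulation that VRH in an ensemble of wires can mimic Eqs. (1) and (2). Their calculation assumed that all the current follows one path. They matched the theory of rare, highly conducting chains [4–6] to that of rare breaks [7] and estimated

$$\alpha\sim\beta+1\sim\sqrt{L/a},\qquad \gamma\sim 2\pi a/L\qquad\text{at}\quad T\sim T_0\,a/L.\tag{3}$$

Here $T_0=1/ga$ and $g$ is the density of states. The coefficients were fitted. In a later paper [8] they treated the Ohmic crossover by percolation arguments, simulations, and a solvable toy model without energy disorder, leaving the non-Ohmic case open. The strong-field limit is known exactly [9]. The collapse has also been related to an empirical effective temperature [10]. To our knowledge, neither the collapse curve nor the coefficients in Eq. (3) have been derived from the hopping equations.

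In this Letter we derive them, exactly or within narrow bounds, without the single-path assumption. Define

$$\ell=2L/a,\qquad \theta=gLT,\qquad v=V/2T_0 .\tag{4}$$

We prove that for $\ell\to\infty$ at fixed $\theta>0$ and $v\ge0$ the ensemble-averaged conductance obeys

$$\ln (G/G_0)=-\sqrt{\ell}\,\big[F(\theta,v)+o(1)\big].\tag{5}$$

The function $F$ has no free parameters, $G_0$ is set by the electron-phonon coupling, and $v=0$ means linear response. All further limits are taken after $\ell\to\infty$.

Our main result is the collapse curve at small $\theta$. Let $\lambda\gg1$ solve $\lambda e^{-\lambda}=\theta$, and let $N=\sqrt{\ell/\lambda}$. At any fixed $f=V/(N^2T)$ we find $F=2\sqrt\lambda-[\ln\Theta(f)+o(1)]/\sqrt\lambda$. Multiplying $T$ by a constant lowers $\lambda$ by the logarithm of that constant, up to $o(1)$. Hence, over any fixed number of decades in $T$ and $V$,

$$G\propto\left[\,T\,\Theta\!\left(\frac{V}{N^2T}\right)\right]^{N}e^{o(N)} .\tag{6}$$

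The function $\Theta$ is expressed through Bessel functions:

$$\Theta(f)=\inf_{0<z<z_0}\frac{4}{z^2}\,e^{f\mu(z)},\qquad \mu(z)=\frac{z\,[J_1^2(z)-J_2^2(z)]}{4J_1(z)J_1'(z)},\tag{7}$$

where $z_0=1.8412$ is the first zero of $J_1'$. The value $\Theta(0)=4/z_0^2=1.18$ reproduces the known Ohmic constant [5,8]. At large $f$ we have $\Theta\simeq ef$, so that Eq. (1) holds with $\alpha\simeq\beta\simeq N$. The limiting laws for rare chains go back to Refs. [5,6]. Equation (7) supplies the whole function that joins them.

Next, we obtain the $T$-independent conductance at every $v>0$:

$$F(\theta\to0,v)=2\sqrt{(1+v)\ln(1+1/v)-1}.\tag{8}$$

For $v\gg1$ this is the law $\ln (G/G_0)=-\sqrt{8T_0L/aV}$ of Ref. [9]. For $v\ll1$ it agrees with the independently derived Eq. (7). The slope $-\partial F/\partial\ln v$ peaks at $v=0.162$, where it equals $0.5995$. The largest voltage exponent is therefore

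$$\beta=0.848\sqrt{L/a},\quad\text{reached at}\quad V=0.32\,T_0 .\tag{9}$$

For the Ohmic conductance at $\theta\sim1$ we derive upper and lower bounds. The mean slope over $0.05<\theta<1.5$, a factor of 30 in $T$ as in Ref. [3], satisfies

$$0.86\sqrt{L/a}\ \le\ \alpha\ \le\ 0.98\sqrt{L/a}\tag{10}$$

to two decimal places. Thus hopping produces $\alpha>\beta$ already at leading order. If the Fermi level lies at a sharp band edge, we solve the entire Ohmic crossover exactly.

Finally, a fit of Eq. (2) to these results requires

$$\gamma\sim\sqrt{a/L}\quad(\theta\sim1),\qquad \gamma=\frac{\pi z_0^2}{4N}=\frac{2.66}{\alpha}\quad(\theta\to0).\tag{11}$$

This exceeds the estimate in Eq. (3) by a large factor.

We now turn to the derivations. The sites $(x_i,\varepsilon_i)$ form a Poisson process of density $g$ in $0<x<L$, $|\varepsilon|<W$, with $W>V$ and $W/T_0$ fixed. The electrochemical potential $\eta$ is $0$ at the source and $-V$ at the drain. As in Ref. [3], the current between two sites is

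$$I_{ij}=\frac{G_0|\varepsilon_i-\varepsilon_j|\,e^{-2|x_i-x_j|/a}\,\sinh\frac{\eta_i-\eta_j}{2T}}{\cosh\frac{\varepsilon_i-\eta_i}{2T}\,\cosh\frac{\varepsilon_j-\eta_j}{2T}\,\sinh\frac{|\varepsilon_i-\varepsilon_j|}{2T}} .\tag{12}$$

It increases with $\eta_i$ and decreases with $\eta_j$. Writing $y_+=\max(y,0)$, we can put it in the form

$$I_{ij}=G_0TA_{ij}\big(1-e^{-(\eta_i-\eta_j)/T}\big)e^{-u_{ij}},$$

$$u_{ij}=\frac{2|x_i-x_j|}{a}+\frac{(\varepsilon_i-\eta_i)_++(\eta_j-\varepsilon_j)_++(\varepsilon_j-\varepsilon_i)_+}{T},\tag{13}$$

with $1\le A_{ij}\le4(1+2W/T)=O(\ell)$. The contact currents are elastic and proportional to a difference of Fermi functions. They have the same monotonicity. They also take the form (13), with $A_{ij}\sim1$, if each electrode is counted as a site with $\varepsilon=\eta$.

Call $u_{ij}$ the cost of a hop. A *path* is a sequence of distinct sites from source to drain, together with a nonincreasing choice of $\eta$ on them. Let $u$ be the minimum, over all paths, of the largest cost on the path. We claim that in a wire with $M$ sites any solution of the full Kirchhoff equations obeys

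$$\frac{C_1}{M+1}\,e^{-u}\ \le\ \frac{I}{G_0\min(V,T)}\ \le\ C_2\,\ell\,(M+2)^2e^{-u},\tag{14}$$

with constants $C_1,C_2>0$.

Current flows only toward lower $\eta$, so the flow has no loops. It therefore decomposes into at most $(M+2)^2$ flows along paths, and no link carries more than $I$. On one of these paths every link carries at least $I/(M+2)^2$. One of those links costs at least $u$, which gives the upper bound.

For the lower bound, take the optimal path and number its sites $j=0,\dots,B$. Replace its potentials by $\tilde\eta_j=(1-p)\eta_j-pVj/B$, with $p=\min(1,T/V)$. Each cost rises by at most 2, and each link now has a drop of at least $\min(V,T)/(M+1)$. Let $j\ge1$ be the first site where the true potential is at most $\tilde\eta_j$. It exists because the drain qualifies. At site $j-1$ the true potential is at least $\tilde\eta_{j-1}$. By monotonicity, the true current on this link is at least $I_{j-1,j}(\tilde\eta_{j-1},\tilde\eta_j)$, and so is $I$. This proves Eq. (14). The same monotonicity underlies the shortest-path algorithm of Ref. [11].

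Since $M$ is Poissonian with mean $O(\ell)$, wires with $M>\ell^2$ are negligible. Hence $G/G_0$ equals $\langle e^{-u}\rangle$ up to a power of $\ell$. From here on we measure lengths in units of $a\sqrt\ell/2$, energies in units of $T\sqrt\ell$, and costs in units of $\sqrt\ell$. The wire then has length $X=\sqrt\ell$, site density $\theta$, and voltage $\mathcal EX$, where $\mathcal E=v/\theta$. A hop is allowed at threshold $w$ if

$$|x_i-x_j|+(\varepsilon_i-\eta_i)_++(\eta_j-\varepsilon_j)_++(\varepsilon_j-\varepsilon_i)_+\le w .\tag{15}$$

Every site on an allowed path has $|\varepsilon-\eta|\le w$, so $W$ drops out. Let $P(w,X)$ be the probability that an allowed path exists. Then

$$F=\inf_{w>0}\,[\,w+K(w)\,],\qquad K(w)=\liminf_{X\to\infty}\frac{-\ln P(w,X)}{X}.\tag{16}$$

The Ohmic version of this optimization was used heuristically in Ref. [8].

To prove Eq. (16), write $\langle e^{-u}\rangle=X\int_0^\infty e^{-wX}P(w,X)\,dw$. Because $P$ increases with $w$, evaluating it on a fine grid of $w$ bounds the integral from above by $e^{-X[F-o(1)]}$.

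For the opposite bound, cut the wire into pieces of length $X_0$, each with a drop $\mathcal EX_0$ and fictitious electrodes at its ends. Allowed paths in the pieces join into a path of threshold $w+\xi$ if every junction has a real site within $\xi/4$ of it in both coordinates. (If a site is visited twice, erase the loop and keep the lower $\eta$. No cost increases.) All these events are preserved by adding sites. By the Harris inequality [12], their joint probability is at least the product of their probabilities. A leftover piece of bounded length costs only a constant factor: it can be crossed through closely spaced sites with $\varepsilon\approx\eta$, with any unused voltage dropped on the last link. Therefore

$$\limsup_{X\to\infty}\frac{-\ln P(w+\xi,X)}{X}\le\frac{-\ln P(w,X_0)+C(\xi)}{X_0}.$$

The right side tends to $K(w)$ along a sequence $X_0\to\infty$. Letting $\xi\to0$ proves Eqs. (5) and (16).

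Consider next the collapse curve. We extend the Ohmic transfer-operator method of Refs. [5,8] to finite voltage. For a given sequence of sites it is best to keep each $\eta$ as high as possible, since this can only ease the following hop. For the moment replace $|x_j-x_i|$ by $x_j-x_i$, which only adds paths. Put $h=\varepsilon_i-\eta_i$, $h'=\varepsilon_j-\eta_j$, and $\Delta=\varepsilon_j-\varepsilon_i$, and define the slack $s$ by

$$x_j-x_i=w-D,\qquad D=s+h_++\Delta_+ .\tag{17}$$

The hop is allowed if $s\ge0$. The highest $\eta_j$ then gives $h'=\max(h+\Delta,-s)$, and the potential drops by $\delta=h'-h-\Delta$.

Measure $s,h,\Delta,D,\delta$ in units of $1/q$, with $q$ to be chosen. The mean number of sites in $ds\,d\Delta$ is $(\theta/q^2)\,ds\,d\Delta$. Give each hop the weight $e^{-D-\mu\delta}$ with $\mu>0$. This leads to the eigenvalue problem

$$\Lambda\varphi(h)=\int_0^\infty\! ds\int\! d\Delta\;e^{-D-\mu\delta}\varphi(h').$$

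Setting $\varphi=e^{-h_+}\psi$ and $y=h+\Delta$ turns it into

$$\Lambda\psi(h)=\int dy\;e^{-(y-h)_+}\chi(y),$$

$$\chi(y)=e^{-|y|}\psi(y)+\mathbf 1_{y<0}\int_y^0dh'\,e^{h'-\mu(h'-y)}\psi(h').\tag{18}$$

The two terms of $\chi$ describe hops without and with a potential drop. The kernel acting on $\psi(h')$ is $e^{-|h'|}$ times a bounded positive function. Acting on $e^{-|h|/2}\psi$, it is therefore strictly positive and square integrable. By Jentzsch's theorem [13], such a kernel has a simple, strictly dominant eigenvalue $\Lambda(\mu)$ with positive left and right eigenfunctions. Equation (18) shows that this $\psi$ is bounded and that $\psi,\psi'\to0$ as $h\to-\infty$.

Differentiating Eq. (18) gives $\Lambda(\psi''-\psi')=-\chi$. Let $\Lambda=4/z^2$. For $h>0$ we have $\chi=e^{-h}\psi$, and the bounded solution is

$$\psi\propto e^{h/2}J_1(ze^{-h/2}),\qquad r\equiv\frac{\psi'(0)}{\psi(0)}=\frac{zJ_2(z)}{2J_1(z)} .$$

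For $h<0$ the integral term is removed by the identity $\chi'-\mu\chi=e^{h}(\psi'-\mu\psi)$. The function $\omega=\psi'-\mu\psi$ thus obeys $\Lambda(\omega''-\omega')=-e^{h}\omega$, from which $\mu$ has disappeared. The solution vanishing at $-\infty$ is

$$\omega\propto e^{h/2}J_1(ze^{h/2}),\qquad \omega'(0)=(1-r)\,\omega(0).$$

Since $\chi$ is continuous, so are $\psi$, $\psi'$, and $\psi''$. Matching at $h=0$ gives $(1-\mu)r-z^2/4=(1-r)(r-\mu)$, that is,

$$\mu=\frac{z^2/4-r^2}{1-2r}.\tag{19}$$

With $zJ_1'=J_1-zJ_2$, this is the $\mu(z)$ of Eq. (7).

At $\mu=\infty$ drops are forbidden and $\psi=e^{h/2}J_1(ze^{-|h|/2})$. Smoothness and positivity then force $z=z_0$. As $\mu$ decreases to zero, $\Lambda$ grows continuously to infinity, so $z$ covers $(0,z_0)$. Hence $\Theta(f)=\inf_\mu\Lambda(\mu)e^{\mu f}$.

To connect $\Lambda$ with $F$, we first bound $P$ by the mean number of paths. The last site before the drain has $x\ge X-w$, $\eta\ge-\mathcal EX$, and $|\varepsilon-\eta|\le2w$. On that range $\varphi$ is bounded below. Summing over the number of sites gives

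$$P\le \text{const}\times e^{-qX(1-\mu\mathcal E)}\sum_B\left(\theta\Lambda e^{qw}/q^2\right)^B,$$

and so

$$K(w)\ge q\,(1-\mu\mathcal E)\quad\text{whenever}\quad\theta\Lambda(\mu)e^{qw}<q^2 .\tag{20}$$

Now put $\theta=\lambda e^{-\lambda}$, $\mathcal E=f/\lambda$, and $w=\rho\sqrt\lambda$ with $1/3\le\rho\le2$. For any $\xi>0$ and large $\lambda$, the choice $qw=\lambda-\ln(\Lambda\rho^2)-\xi$ is permitted. It yields

$$w+K\ge\sqrt\lambda\left(\rho+\frac1\rho\right)-\frac{\ln(\Lambda\rho^2)+\mu f+\xi+o(1)}{\rho\sqrt\lambda}.$$

The minimum is at $\rho\to1$. Values $\rho>2$ are excluded because $K\ge0$, and values $\rho<1/3$ because $K$ decreases with $w$. Optimizing over $\mu$ gives $F\ge2\sqrt\lambda-[\ln\Theta(f)+o(1)]/\sqrt\lambda$.

It remains to show that this bound is attained. Consider chains of $B$ hops starting from $h=0$. The weight $\Lambda^{-B}e^{-\sum(D+\mu\delta)}\varphi(h_B)/\varphi(0)$ is a probability density for their variables $(s,\Delta)$. Because $\Lambda$ is strictly dominant, the distribution of $h_B$ converges as $B\to\infty$. So $|h_B|\le H$ with probability above $1/2$, for some fixed $H$.

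The modified weight $e^{-c(D+\mu'\delta)}$ has eigenvalue $\Lambda(\mu')/c^2$ and eigenfunction $\varphi_{\mu'}(ch)$. This eigenvalue is smooth in $c$ and $\mu'$. The exponential Chebyshev inequality then shows that, on the event $|h_B|\le H$, the averages of $D$ and $\delta$ per hop concentrate at constants $\bar D$ and $\bar\delta=-\Lambda'/\Lambda$. Choose $\mu$ so that $\bar\delta=f-2\xi$. For a large fixed $B$ we obtain a bounded set of chains with

$$\textstyle\sum D+|h_B|\le B(\bar D+\xi),\qquad\sum\delta\le B(f-\xi),$$

whose volume is at least $[\Theta(f)e^{\bar D-O(\xi)}]^B$. For $f=0$ take $\mu=\infty$, so that $\sum\delta=0$.

Set $w=q=\sqrt\lambda$ and let $\lambda\to\infty$. All hops in this set now go forward, and the $B$ sites lie in disjoint boxes of area $O(1/\lambda)$. The probability that each box holds exactly one site, and that these sites form a chain of the set, is $e^{-\lambda B}[1-o(1)]$ times the volume.

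Start the next block of $B$ hops from the point $x=x_B-|h_B|/q$, $\varepsilon=\eta_B$. By Eq. (15), a forward hop from the real last site costs no more than one from this point. Successive blocks use disjoint regions, and their drop per unit length does not exceed $\mathcal E$. Therefore

$$K(\sqrt\lambda)\le\frac{\lambda-\ln\Theta-\bar D+O(\xi)}{\sqrt\lambda\,[1-(\bar D+\xi)/\lambda]}=\sqrt\lambda-\frac{\ln\Theta-O(\xi)}{\sqrt\lambda}.\tag{21}$$

The constant $\bar D$ cancels and the two bounds agree. This proves Eqs. (6) and (7).

To derive Eq. (8) we use the downhill path of Fogler and Kelley [9] and keep track of its large deviations. Lower a level $\eta$ from zero, and always hop to the first site it meets within a distance $w$ to the right. With $\eta_j=\varepsilon_j$, all such hops are allowed. These sites appear at a rate $\theta w$ per unit energy. The number of hops is thus Poissonian with mean $vwX$, and their lengths are independent and uniform on $(0,w)$. By Cramér's theorem [14], the rate at which the chance of covering a distance $X$ decays is the Legendre transform of the cumulant generating function. Hence

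$$K(w)\le K_0(w)=\max_{k\ge0}\left\{\frac kw-vw\,[m(k)-1]\right\},\qquad m(k)=\frac{e^k-1}{k}.\tag{22}$$

Take $k=\ln(1+1/v)$, for which $1-v(m-1)=vkm'$. Then

$$w+K_0(w)\ge \frac kw+vkm'w\ge2\sqrt{(1+v)k-1}.$$

Both inequalities become equalities at $w^2=1/(vm')$. The right side of Eq. (8) is therefore an upper bound on $F(\theta,v)$ at every $\theta$.

For the converse, let a window $|\varepsilon-\eta|\le w$ slide down in energy. Advance a front $R$, initially zero, to any site in the window with $R<x\le R+w$, for as long as one exists. By induction along the path, every site of an allowed path has $x_j\le R(\eta_j)$.

Apart from an initial advance, the front moves only when a site enters the bottom of the window. This happens at the same rate, and with the same uniform step, as before. The front may then take extra steps of length at most $w$. Each needs a site in an unexplored region of area at most $2w^2$, and so has conditional probability at most $2\theta w^2$. As $\theta\to0$, the generating function of the full jump therefore tends to $m(k)$, uniformly for bounded $w$. The exponential Chebyshev inequality gives $w+K\ge k/w+vkm'w-o(1)$, which completes the proof of Eq. (8).

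We turn to the Ohmic case at $\theta\sim1$, where chains overlap and counting them is not enough. Rescaling by $w$ gives $K(w)=\kappa(\theta w^2)/w$. Here $\kappa(n)$ is the decay rate of the crossing probability at density $n$, with links

$$|x_i-x_j|+\max(|\varepsilon_i|,|\varepsilon_j|,|\varepsilon_i-\varepsilon_j|)\le1 .\tag{23}$$

Suppose first that states exist only at $\varepsilon>0$. The Ohmic proof of Eq. (16) applies to this band-edge model unchanged. Denote its decay rate by $\kappa_e(n)$. With $t=1-\varepsilon$, Eq. (23) reads $|x_i-x_j|\le\min(t_i,t_j)$.

The solution rests on a crossing rule. Let links $(1,3)$ and $(2,4)$ cross, so that $x_1<x_2<x_3<x_4$. The inner endpoint of the longer link lies within the shorter link, and its $t$ exceeds the length of that link. It is therefore linked to both ends of the shorter link.

One consequence is that rightward hops suffice. Suppose the wire can be crossed, but not by rightward hops, and let $j$ be the rightmost site that such hops reach. Some link $(k,l)$ has $x_k\le x_j<x_l$, and neither of its ends is reached. This link crosses a link of the rightward path to $j$. The rule then makes $k$ or $l$ reachable, a contradiction.

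Call a link *irreducible* if it cannot be replaced by a rightward path through intermediate sites. Repeated subdivision turns any rightward path into a path of irreducible links. The second consequence is that this path is unique. Where two such paths first part, the longer of the two links is either subdivided or crossed by the other path. Both are impossible, since by the rule two irreducible links cannot cross. The crossing probability thus equals the mean number of irreducible paths.

Irreducibility depends only on the sites between the ends of a link. Let $e^{-n}b(n)$ be its probability for a link of unit length. A link of length $y$ must have no interior site with $t>y$, and the remaining $y\times y$ square rescales to the unit one. The probability is therefore $e^{-ny}b(ny^2)$. Integrating over the $t$ of each site on the path gives

$$P=e^{-nX}\sum_{B\ge0}n^B\!\int\delta\Big(X-\sum_{i=0}^By_i\Big)\prod_{i=0}^Bb(ny_i^2)\,dy_i\prod_{i=1}^B\big[1-\max(y_{i-1},y_i)\big],\tag{24}$$

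where $0<y_i\le1$. At $X=1$ the two electrodes are linked directly, so $P=1$. This identity determines $b$ order by order:

$$b(n)=1+\tfrac34n+\tfrac{157}{576}n^2+\dots$$

Also $b(n)\le e^{3n/4}$, because any site in the triangle $t>\max(x,1-x)$, of area $1/4$, subdivides the unit link.

The transform $\int e^{\kappa X}P\,dX$ is a geometric series of integral operators with kernel $n[1-\max(y,y')]\,b(ny'^2)e^{(\kappa-n)y'}$. It diverges when the top eigenvalue reaches one. Now $1-\max(y,y')$ is the Green's function of $-d^2/dy^2$ with a Neumann condition at $0$ and a Dirichlet condition at $1$. Hence $\kappa_e(n)$ is the value for which

$$Y''+n\,b(ny^2)\,e^{(\kappa_e-n)y}\,Y=0,\qquad Y'(0)=Y(1)=0,\tag{25}$$

has a nodeless solution. Equations (16), (24), and (25) solve the band-edge problem at all $\theta$.

For a flat density of states, dropping $|\varepsilon_i-\varepsilon_j|$ from Eq. (23) only adds links. It produces the band-edge model at twice the density, so $\kappa(n)\ge\kappa_e(2n)$.

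A bound in the other direction comes from an explicit path. Give each site with $E=|\varepsilon|\le1/2$ the coordinate $c=x-E$. Consider a second site with $c'=c+\zeta$, $0<\zeta<1$, and let $\tau(\zeta)=\min(E,\zeta,1-\zeta)$. By Eq. (23), the two are linked if $E'\le(1-\zeta)/2$ and their energies have opposite signs. They are also linked if $E'\le(1-\zeta+\tau)/2$ and the signs agree. (Any backward hop among these costs at most $2E\le1$.)

Always hop to such a site with the smallest $\zeta$. Every step explores a new region, so $E$ is a Markov chain, which ends when no site is available. Its transition operator, weighted by $e^{\kappa\zeta}$, is

$$(\mathcal K\phi)(E)=n\!\int_0^1\!d\zeta\;e^{\kappa\zeta-n\int_0^\zeta[1-\zeta'+\tau(\zeta')/2]\,d\zeta'}\left[\int_0^{\frac{1-\zeta}2}\!+\int_0^{\frac{1-\zeta+\tau}2}\right]\phi(E')\,dE'.\tag{26}$$

Let $\kappa_+(n)$ be the $\kappa$ at which its top eigenvalue is one. For larger $\kappa$ the mean of $\sum e^{\kappa c}$ over the visited sites diverges. Hence $\kappa(n)\le\kappa_+(n)$, and

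$$F_-\equiv\inf_w\left[w+\frac{\kappa_e(2\theta w^2)}{w}\right]\le F(\theta,0)\le\inf_w\left[w+\frac{\kappa_+(\theta w^2)}{w}\right]\equiv F_+ .\tag{27}$$

Table I lists these bounds. The mean slope $\alpha=\sqrt\ell\,[F(0.05,0)-F(1.5,0)]/\ln30$ involves a difference that lies between $2.068$ and $2.346$, which gives Eq. (10). Equality with $\beta$ in Eq. (9) would require a difference of only $2.039$.

**Table I.** The bounds (27), with the decay rates at nearly optimal $w$. For $F_-$ we use $e^{3n/4}$ in place of $b(n)$, together with $\kappa_e\ge0$, which can only lower the bound. The entries are hand evaluations of Eq. (25) by power series or finite differences and of Eq. (26) by Simpson's rule. Their error is estimated, though not certified, to be below $0.005$.

| $\theta$ | $w^2$ | $\kappa_e(2\theta w^2)$ | $F_-$ | $w^2$ | $\kappa_+(\theta w^2)$ | $F_+$ |
|---|---|---|---|---|---|---|
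| 0.05 | 6.76 | 3.612 | 3.989 | 7.0 | 3.834 | 4.095 |
| 1.5 | 2.25 | 0.375 | 1.749 | 2.4 | 0.576 | 1.921 |

We can now test the LL formula. For large $\beta$ and fixed $\sigma=2\nu/\beta$, Stirling's formula turns Eq. (2) into

$$\frac{G}{G_\Omega}=\left[\sqrt{1+\sigma^2}\;e^{\sigma\arctan(1/\sigma)}\right]^{\beta}e^{o(\beta)} .\tag{28}$$

The $T$-independent regime therefore begins at $\nu\sim\beta$, whereas the estimate of $\gamma$ in Eq. (3) assumed $\nu\sim1$.

Take $\theta\sim1$ and a fixed $v$ so large that the right side of Eq. (8) is below $F(\theta,0)$. Then $V/T\sim\ell$, and by Eqs. (5) and (22) $\ln(G/G_\Omega)$ is of order $\sqrt\ell$. If $\gamma\sim a/L$, then $\nu$ is bounded, and so is the right side of Eq. (2), which never exceeds $\sinh(\pi\nu)/\pi\nu$. A fit with $\beta\sim\sqrt\ell$ instead needs $\sigma\sim1$. This is the first part of Eq. (11).

For $\theta\to0$ we equate the high-voltage asymptotes, $(e\sigma)^N$ from Eq. (28) and $[ef/\Theta(0)]^N$ from Eq. (6). This gives $\sigma=f/\Theta(0)$ and the second part of Eq. (11). The two curves then agree at both ends but differ in between. At $f=0.312$, for example, $\Theta(f)/\Theta(0)=2.22$, while the bracket in Eq. (28) is $1.46$. Both numbers are raised to the power $N$. Equation (2) is therefore not the collapse curve of hopping, and the shape of the knee can distinguish the two mechanisms.

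Our results are asymptotic and omit power-law prefactors, so the published simulations [3] allow only a rough comparison. Between $L/a=7.5$ and $12.5$, the fitted $\alpha$ and $\beta$ rose by $0.65$ and $0.6$. Equations (10) and (9) predict rises of $0.69$–$0.78$ and $0.68$. The fitted exponents themselves are lower than ours by about one. Those fits gave $\gamma=1$ and $0.6$. The formula $\gamma=2.66/N$, extrapolated to the hop numbers $N\approx3.0$ and $3.9$ of Ref. [3], gives $0.9$ and $0.7$.

A closed form of $F(\theta,v)$ for a flat density of states at $\theta\sim1$ remains to be found. So does the effect of electron interactions, which the model neglects.
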